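\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\begin{center}
{\Large\bf Exact limits of Bell's combination\\ for nearly commuting observables}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\\
Three limits, $2$, $2\sqrt2$ and $2\sqrt3$, have been attached to Bell's combination according to which of its four operators commute. For two-valued observables we replace them by one formula, which gives the exact limit as a continuous function of the local and the cross non-commutativity. Every value of this function is attained in four dimensions. We also extend Landau's inequality, with the best constant, to the case in which the two sides do not commute. With many settings the classical limit turns out to be unstable. For $n$ settings it holds approximately when all commutators are much smaller than $1/n$, but commutators of order $1/n$ can already exceed it by a factor close to $4/3$. For separated systems the largest possible factor, Grothendieck's constant, is approached even though every local commutator is arbitrarily small on the state.

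\section{Introduction}

Bell showed in 1964 that local hidden variables restrict the correlations between two distant measurements \cite{bell}. In the form given in 1969 \cite{chsh}, a combination of four correlations cannot exceed $2$. Tsirelson found the quantum limit $2\sqrt2$ in 1980 \cite{tsi}. In 1987 Landau, and Summers and Werner, bounded the violation by the product of the two local commutators, assuming that operators on different sides commute \cite{landau}.

That assumption was dropped in \cite{revzen}, and the bound $2\sqrt3$ was obtained; it appears again in \cite{sassoli}. Lokaj\'{\i}\v{c}ek, Kundr\'at and Proch\'azka \cite{lkp} then distinguished three cases:
\begin{itemize}
\item[({\it i})] no pair of operators commutes, with limit $2\sqrt3$;
\item[({\it ii})] only operators on different sides commute, with limit $2\sqrt2$;
\item[({\it iii})] all operators commute, with limit $2$.
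\end{itemize}
They concluded that Bell's inequality belongs only to deterministic classical physics. It is known, however, that the value in case ({\it i}) is $2\sqrt2$ \cite{fritz}, and that the inequality holds in stochastic local models too \cite{fine}. The question that remains is a quantitative one: how does the limit depend on the \emph{sizes} of the commutators?

Several partial answers exist. Correction terms for imperfectly compatible measurements are given in \cite{guhne}, and weak cross-talk is treated in \cite{silman}. Nearly commuting sides are approximated by tensor products in \cite{xu}, with an error that grows with the dimension. Wu \cite{wu} has recently bounded Bell violations by the dependence of outcomes on the order of measurement, and has extended Landau's bound for commuting sides. Chao et al.\ \cite{chao} showed that $n$ projections with commutators at most $\varepsilon\le1/(32n)$ lie within $8n\varepsilon$ of commuting ones. They also showed that a displacement of this order may be needed, but a large displacement does not imply a Bell violation. To our knowledge, neither the exact limit for non-commuting sides nor the size of commutator at which the classical limit fails for many settings has been determined before.

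Sec.~2 fixes the notation and recalls the two known limits. The new results are stated and proved in Sec.~3. Consequences and unsolved problems are collected in Sec.~4, and Sec.~5 concludes.

\section{Bell's combination and classical physics}

An \emph{observable} will mean a self-adjoint operator whose square is $1$. Suppose that $a$ and then $b$ are measured projectively in a state $\psi$. The mean product of the results is $\frac12\langle ab+ba\rangle=\mathrm{Re}\langle a\psi,b\psi\rangle$, whether or not $a$ and $b$ commute. For a real matrix $M$ put
\begin{equation}
S=\sum_{j,k}M_{jk}\,\mathrm{Re}\langle a_j\psi,b_k\psi\rangle ,
\end{equation}
\begin{equation}
C(M)=\max_{x_j,y_k=\pm1}\sum_{j,k}M_{jk}x_jy_k,\qquad
Q(M)=\max_{e_j,e'_k}\sum_{j,k}M_{jk}\,e_j\cdot e'_k ,
\end{equation}
where $e_j,e'_k$ are real unit vectors of any dimension. By convexity, neither maximum changes if numbers or vectors of length less than $1$ are admitted.

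In a stochastic local model whose hidden variable is independent of the settings, the conditional means $x_j,y_k$ lie in $[-1,1]$ and the conditional correlations factorize. Averaging gives $S\le C(M)$. Determinism is therefore not needed, contrary to the claim of \cite{lkp}.

The vectors $a_j\psi$ and $b_k\psi$ have unit length, so $S\le Q(M)$ whatever the commutators are. The supremum of $Q(M)/C(M)$ over all $M$ is Grothendieck's constant $K_G$ \cite{tsi}. For the operator
\begin{equation}
B=a_1b_1+a_1b_2+a_2b_1-a_2b_2
\end{equation}
one has $S=\mathrm{Re}\langle B\rangle$, $C=2$ and $Q=2\sqrt2$. The bound $2\sqrt3$ is thus valid but never reached.

\section{Limits of Bell's combination and sizes of commutators}

We first treat two settings on each side, where exact values can be given, and then an arbitrary number of settings. The Hilbert space in the upper bounds is arbitrary, and $\|\cdot\|$ is the operator norm.

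\subsection{The exact limit for two settings}

Introduce three numbers in $[0,1]$:
\begin{equation}
\alpha=\tfrac12\|[a_1,a_2]\|,\qquad \beta=\tfrac12\|[b_1,b_2]\|,\qquad
\gamma=\tfrac12\|[a_1a_2,\,b_1b_2]\| .
\end{equation}
The Leibniz rule gives $\gamma\le\frac12\sum_{j,k}\|[a_j,b_k]\|$. Define
\begin{equation}\label{L}
L(\lambda,\gamma)=
\begin{cases}
2\left(1+\gamma+\lambda\sqrt{1-\dfrac{\gamma^2}{1-\lambda^2}}\,\right)^{1/2}, & \gamma+\lambda^2<1,\\[3mm]
2\sqrt2, & \gamma+\lambda^2\ge1 .
\end{cases}
\end{equation}

\begin{theorem}
If $\min(\alpha,\beta)\le\lambda$ and $\frac12\|[a_1a_2,b_1b_2]\|\le\gamma$, then $\|B\|\le L(\lambda,\gamma)$. For every $(\lambda,\gamma)\in[0,1]^2$ there are observables on $\mathbb C^4$ satisfying these conditions, and a state $\psi$ with $B\psi=L(\lambda,\gamma)\psi$.
\end{theorem}

\noindent{\it Upper bound.} Passing to $B^*$ exchanges the sides, so we may assume $\alpha\le\lambda$. Write
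\[
W=a_1a_2=c+is,\qquad V=b_1b_2=c'+is',
\]
with self-adjoint $c,s,c',s'$. Since $W$ is unitary, $c$ and $s$ commute and $c^2+s^2=1$. Moreover $\|s\|=\alpha$, $\|s'\|=\beta$ and $\|[W^*,V]\|=\|[W,V]\|$.

We have $(a_1\pm a_2)^2=2\pm2c$ and $(a_1+a_2)(a_1-a_2)=-2is$. Applied to $B=(a_1+a_2)b_1+(a_1-a_2)b_2$, these relations give
\begin{equation}\label{id}
\tfrac14B^*B=1+G_1+G_2,
\end{equation}
where
\[
G_1=\tfrac12(b_1cb_1-b_2cb_2),\qquad G_2=\tfrac i2(b_2sb_1-b_1sb_2).
\]
Since $b_1G_1b_2=\frac12[c,V]$, we obtain $\|G_1\|\le\gamma$.

The two terms can also be estimated together. For $0\le t\le1$,
\[
tG_1+G_2=R^*FR,\qquad
R=\frac1{\sqrt2}\begin{pmatrix}b_1\\ b_2\end{pmatrix},\qquad
F=\begin{pmatrix}tc&-is\\ is&-tc\end{pmatrix}.
\]
Here $R$ is an isometry. The operator $F^2$ is diagonal, with both entries equal to $t^2c^2+s^2=t^2+(1-t^2)s^2$. Hence
\begin{equation}\label{t}
\|G_1+G_2\|\le(1-t)\gamma+\sqrt{\lambda^2+(1-\lambda^2)t^2}.
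\end{equation}
The choice $t=1$ gives $\|B\|\le2\sqrt2$. If $\gamma+\lambda^2<1$, write
\begin{equation}\label{ang}
\lambda=\sin\theta,\qquad \gamma=\cos\theta\sin\varphi,\qquad \theta,\varphi\ge0,\quad\theta+\varphi<\pi/2,
\end{equation}
and take $t=\tan\theta\tan\varphi<1$. The right side of (\ref{t}) becomes
\[
\cos\theta\sin\varphi-\frac{\sin\theta\sin^2\varphi}{\cos\varphi}+\frac{\sin\theta}{\cos\varphi}
=\sin(\theta+\varphi)=\gamma+\lambda\cos\varphi .
\]
Together with (\ref{id}) this is the bound (\ref{L}).

\medskip\noindent{\it Attainment.} For unitary matrices $X,Y,U$ of equal size put
\begin{equation}\label{ex}
\begin{gathered}
a_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
a_2=\begin{pmatrix}0&X^*\\X&0\end{pmatrix},\\
b_1=\begin{pmatrix}0&U\\U^*&0\end{pmatrix},\qquad
b_2=\begin{pmatrix}0&YU\\U^*Y^*&0\end{pmatrix}.
\end{gathered}
\end{equation}
Then $W=X\oplus X^*$ and $V=Y^*\oplus U^*YU$. The operator $B$ is block diagonal, and its lower block is $TU$ with $T=1+Y+X-XY$. Write $X=c_X+is_X$. The lower block of (\ref{id}) for $U=1$ reads
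\begin{equation}\label{T}
\tfrac14T^*T=1+\tfrac12(c_X-Y^*c_XY)+\tfrac i2(Y^*s_X-s_XY).
\end{equation}

Take $\theta,\varphi$ from (\ref{ang}); if $\gamma+\lambda^2\ge1$, take $\theta=\arcsin\lambda$ and $\varphi=\pi/2-\theta$. Choose
\[
X=\cos\theta\,\sigma_z+i\sin\theta,\qquad Y=\sin\varphi\,\sigma_x+i\cos\varphi .
\]
Then $\alpha=\lambda$ and $\beta=\cos\varphi$. For every $U$ we have $\frac12\|[W,V]\|=\cos\theta\sin\varphi\le\gamma$.

The last term of (\ref{T}) is the scalar $\sin\theta\cos\varphi$. The middle term is a traceless Hermitian $2\times2$ matrix of norm $\cos\theta\sin\varphi$. Thus $\|T\|^2=4+4\sin(\theta+\varphi)=L(\lambda,\gamma)^2$. By the polar decomposition we may choose $U$ with $TU\ge0$. The top eigenvector of $TU$ is the required state. \qed

\medskip
The bound on $\|B\|$ remains sharp if $\gamma$ is made to bound $\frac12\sum_{j,k}\|[a_j,b_k]\|$ instead. To see this, take $U=1$ in (\ref{ex}) and let the block structures of the $a_j$ and of the $b_k$ refer to two different qubits. Then $T$ is still a block of $B$. The only nonzero cross commutator is $[a_2,b_2]$, and its norm is $\|[X,Y]\|$.

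\subsection{Landau's inequality without locality}

Landau's inequality is $\|B\|^2\le4(1+\alpha\beta)$ for commuting sides. It extends as follows.

\begin{theorem}
Any four observables satisfy $\|B\|^2\le4\,(1+\alpha\beta+\sqrt2\,\gamma)$. The constant $\sqrt2$ cannot be lowered.
\end{theorem}

\begin{proof}
Put $D_1=[c,V]$ and $D_2=[s,V]$. Conjugation of $G_1+G_2$ by $b_1$ gives
\[
b_1(G_1+G_2)b_1=\tfrac12D_1V^*+\tfrac i2[c',s]-\tfrac12(ss'+s's).
\]
The middle term is the self-adjoint part of $-\frac i2D_2$. The expectation in a unit vector $\xi$ is therefore at most $\alpha\beta+\frac12(\|D_1^*\xi\|+\|D_2^*\xi\|)$.

The operators $D_1\pm iD_2=[W^{\pm1},V]$ have norm $2\gamma$. The parallelogram law gives $\|D_1^*\xi\|^2+\|D_2^*\xi\|^2\le4\gamma^2$. The expectation is thus at most $\alpha\beta+\sqrt2\gamma$, and (\ref{id}) yields the inequality.

For optimality use (\ref{ex}) with $U=1$ and
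\[
X=\cos\theta\,\sigma_z\otimes1+i\sin\theta\,1\otimes\sigma_x,\qquad
Y=\cos\theta\,1\otimes\sigma_z+i\sin\theta\,\sigma_x\otimes\sigma_z .
\]
Here $\alpha\beta=\sin^2\theta$ and $[X,Y]=2\theta(1\otimes\sigma_y-\sigma_y\otimes\sigma_z)+O(\theta^2)$. The two Pauli products anticommute, so $\gamma=\sqrt2\,\theta+O(\theta^2)$. Eq.~(\ref{T}) gives
\[
\tfrac14T^*T=1+\theta(\sigma_y\otimes1-1\otimes\sigma_y)+O(\theta^2).
\]
Hence $\frac14\|B\|^2-1-\alpha\beta\ge2\theta-O(\theta^2)$. Dividing by $\gamma$ and letting $\theta\to0$ proves the claim.
\end{proof}

\subsection{Many settings and the classical limit}

For two settings, small commutators imply a nearly classical limit. We now determine how small they must be for $n$ settings.

\begin{theorem}
(a) Let $M$ have $n$ rows, and let all $[a_i,a_j]$ and $[a_j,b_k]$ have norm at most $\varepsilon$. Then
\[
S\le C(M)+\sqrt2\,n\varepsilon\,Q(M).
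\]
(b) For every $\eta>0$ there is a constant $A$ with the following property. For all large $n$ there is an $n\times n$ matrix $M$ with $C(M)\le\frac34+\eta$ and $Q(M)=1$, for which $S=1$ is attained in finite dimension by $2n$ observables whose pairwise commutators all have norm at most $A/n$.
\end{theorem}

Part (a) is the standard argument of measuring everything in sequence; compare \cite{kkmtv,chao,wu}. The new statement is (b), which shows that the scale $1/n$ in (a) is exact.

\medskip\noindent{\it Proof of (a).} Attach a pointer qubit to each $a_j$ by the isometry
\[
\Omega_j\chi=(\chi\otimes|0\rangle+a_j\chi\otimes|1\rangle)/\sqrt2 .
\]
The matrix $\sigma_x$ on this pointer, denoted $X_j$, satisfies $X_j\Omega_j=\Omega_ja_j$. Moving any one of the observables through $\Omega_j$ costs at most $\varepsilon/\sqrt2$ in norm. For $\Omega=\Omega_n\cdots\Omega_1$ it follows that
\[
\|X_j\Omega-\Omega a_j\|\le n\varepsilon/\sqrt2,\qquad \|b_k\Omega-\Omega b_k\|\le n\varepsilon/\sqrt2 .
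\]
In $S=\sum M_{jk}\mathrm{Re}\langle\Omega a_j\psi,\Omega b_k\psi\rangle$ replace $\Omega a_j\psi$ by $X_j\Omega\psi$, and then $\Omega b_k\psi$ by $b_k\Omega\psi$. Each replacement changes the sum by at most $n\varepsilon Q(M)/\sqrt2$. The $X_j$ commute with one another and with every $b_k$. The new sum is therefore at most $\max_x\sum_k|\sum_jM_{jk}x_j|=C(M)$. \qed

\medskip\noindent{\it Proof of (b).} We use a theorem of Grigoriev and Schoenebeck \cite{gs}. For every $\eta>0$ there are an integer $\Delta$ and a number $\delta>0$ such that, for all large $N$, there is a system of $m=\Delta N$ equations
\[
\ell_{e1}\ell_{e2}\ell_{e3}\ell_{e4}=-1,\qquad e=1,\dots,m,
\]
in variables $x_1,\dots,x_N=\pm1$. Each $\ell_{es}$ is a variable or its negative, and the system has two properties:
\begin{itemize}
\item No assignment satisfies more than a fraction $\frac12+\eta$ of the equations.
\item For some $d\ge\delta N$ there is a linear functional $\mathcal E$ on real polynomials of degree at most $2d$, taken modulo $x_i^2=1$, such that $\mathcal E(1)=1$, $\mathcal E(q^2)\ge0$ for $\deg q\le d$, and $\mathcal E(\ell_{e1}\ell_{e2}\ell_{e3}\ell_{e4})=-1$ for every $e$.
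\end{itemize}

{\it The Bell combination.} Let $(H_{rs})$ be the $4\times4$ Sylvester--Hadamard matrix. Its rows and their negatives are exactly the sign vectors with product $+1$. Put $p_{er}=\frac12\sum_sH_{rs}\ell_{es}$. Take observables $a_{er}$ and $b_i$, and define $M$ by
\[
S=\frac1{4m}\sum_{e,r}\mathrm{Re}\langle a_{er}\psi,\,p_{er}(b_1,\dots,b_N)\psi\rangle .
\]
For signs $x_i$, the sum $\sum_r|p_{er}|$ equals $4$ if equation $e$ holds and $2$ otherwise. Hence $C(M)\le\frac34+\eta$. For unit vectors in place of the $x_i$ one has $\sum_r|p_{er}|^2=4$, so $Q(M)\le1$. Choose $N=\lfloor n/(4\Delta)\rfloor$, and fill the unused settings with zero coefficients and identity observables.

{\it Operators that commute on a subspace.} Direct expansion gives
\[
p_{er}^2-1=\tfrac12(1+\ell_{e1}\ell_{e2}\ell_{e3}\ell_{e4})\sum_{s=2}^4H_{r1}H_{rs}\ell_{e1}\ell_{es}.
\]
The square of the bracket is annihilated by $\mathcal E$. Let $p$ be any of the polynomials $p_{er}$ or $x_i$. The Cauchy--Schwarz inequality then shows that
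\begin{equation}\label{ideal}
\mathcal E(p^2q)=\mathcal E(q)\qquad(\deg q\le d-2).
\end{equation}

Equip the polynomials of degree at most $d$ with the inner product $\mathcal E(qq')$, divide out the null vectors, and complexify. Let $\mathcal K_j$ be the image of the polynomials of degree at most $j$, and put $D=\lfloor d/2\rfloor-1$. By (\ref{ideal}), multiplication by $p$ is a well-defined isometry $\mathcal K_D\to\mathcal K_{D+1}$. Its compression $y_p$ to $\mathcal K_D$ is a self-adjoint contraction, and
\begin{equation}\label{low}
y_p^2=1,\qquad y_py_{p'}=y_{p'}y_p\qquad\text{on }\mathcal K_{D-2}.
\end{equation}

Call $\mathcal K_j\ominus\mathcal K_{j-1}$ the $j$th level. Since $y_p$ is self-adjoint and maps $\mathcal K_j$ into $\mathcal K_{j+1}$, it connects only equal or adjacent levels. Let $f$ be a function of the level whose consecutive values differ by at most $\kappa$. The commutator $[f,y_p]$ is the sum of a raising and a lowering part, each of norm at most $\kappa$. Thus $\|[f,y_p]\|\le2\kappa$.

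{\it Smooth truncation.} The idea of a gradual cutoff is taken from Coudron and Vidick \cite{cv}. They obtained commutators $O(D^{-1/2})$ between the two sides, whereas we need $O(1/D)$ for all pairs.

Let an angle $\vartheta$ vanish on levels $0$ and $1$, grow linearly to $\pi/2$ at level $D-1$, and equal $\pi/2$ at level $D$. Put $u=\cos\vartheta$ and $w=\sin\vartheta$. The range of $u$ lies in $\mathcal K_{D-2}$. Attach one qubit for each setting and define
\[
h_p=\tfrac12(uy_p+y_pu)\otimes\sigma_z^{(p)}+w\otimes\sigma_x^{(p)} .
\]
Let $\approx$ denote equality up to $O(1/D)$ in norm, with an absolute constant. At this accuracy $u$ and $w$ commute with every $y_p$. By (\ref{low}),
\[
h_p^2\approx y_p^2u^2+w^2=1,\qquad
[h_p,h_{p'}]\approx[y_p,y_{p'}]u^2\otimes\sigma_z^{(p)}\sigma_z^{(p')}=0 .
\]
For large $D$ the operator $o_p=\mathrm{sign}(h_p)$ is an observable, and $\|o_p-h_p\|\le\|h_p^2-1\|$. All commutators of the $o_p$ are therefore $O(1/D)$, which is at most $A/n$.

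Take $\psi=1\otimes|0\cdots0\rangle$, where $1$ is the constant polynomial. On $\mathcal K_1$ we have $u=1$ and $w=0$. Hence $h_p\psi=p\otimes|0\cdots0\rangle$ and $h_p^2\psi=\psi$, so that $o_p\psi=h_p\psi$ exactly. With $a_{er}=o_{p_{er}}$ and $b_i=o_{x_i}$ we obtain $S=\frac1{4m}\sum_{e,r}\mathcal E(p_{er}^2)=1$. \qed

\subsection{Many settings and separated systems}

In the last construction the two sides commute only approximately. We now require a tensor product, as in case ({\it ii}), and measure the local commutators by their action on the state. For a maximally entangled state this is the normalized Hilbert--Schmidt norm:
\[
\|Z\|_2^2=\tr(Z^*Z)/\dim=\|(Z\otimes1)\psi\|^2 .
\]

\begin{theorem}
For every real matrix $M$ and every $\eta>0$ there is a real matrix $M'$ such that
\[
\textstyle\sum|M'_{st}|\le\sum|M_{jk}|,\qquad C(M')\le C(M)+\eta,
\]
with the following property. There are local observables on a finite-dimensional maximally entangled state for which $M'$ takes a value $S\ge Q(M)-\eta$, while
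\[
\|[a_s,a_t]\|_2\le\eta,\qquad\|[b_s,b_t]\|_2\le\eta\qquad\text{for all }s,t .
\]
\end{theorem}

The bases used below are those of Khot and Vishnoi \cite{kv}, which served as quantum measurements in \cite{brsw}. The passage from $M$ to a test on Boolean functions, and its classical analysis, follow Raghavendra and Steurer \cite{rs1}. The idea of keeping close settings correlated while making distant ones independent comes from work on integrality gaps \cite{rs2}. What we add is a quantum realization in which every pair of observables nearly commutes.

For $f$ on a Boolean cube, with Fourier coefficients $\hat f(I)$, let $T_\rho$ multiply $\hat f(I)$ by $\rho^{|I|}$, and let $\Inf_h f=\sum_{I\ni h}\hat f(I)^2$. Two known results are needed.
\begin{itemize}
\item {\it Hypercontractivity} \cite{bonami}. For $0<\rho<1$ and $q=1+\rho^{-2}$, $\|T_\rho f\|_{L^q}\le\|f\|_{L^2}$.
\item {\it Invariance} \cite{moo}. For every $\kappa\in(0,1)$ there is $\tau>0$ with the following property. Let $|f|\le1$ and $\Inf_hT_{1-\kappa}f\le\tau$ for all $h$. Then the multilinear polynomial $T_{1-\kappa}f$, evaluated at independent standard Gaussian variables, lies within $\kappa$ in $L^2$ of its truncation to $[-1,1]$.
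\end{itemize}

\begin{proof}
Normalize $\sum|M_{jk}|=1$ and assume $\eta<1$. Let $e_j,e'_k$ attain $Q(M)$, and put $\rho_{jk}=e_j\cdot e'_k$. Fix $\kappa=\eta/3$ and an integer $R\ge5/\eta$. A small $\delta>0$, and then a large power of two $N$, will be chosen below.

{\it The Bell combination.} The rows of the $N\times N$ Sylvester--Hadamard matrix form a subgroup $H$ of $\{\pm1\}^N$ under coordinatewise multiplication. Each coset of $H$ is an orthogonal basis of $\mathbb R^N$. A setting is a coset $U$ together with a function $z:U\to\{\pm1\}$. For $v\in\{\pm1\}^N$ and $x\in\{\pm1\}^H$, let $(v;x)$ denote the setting with $U=vH$ and $z(vh)=x_h$.

Choose $u\in\{\pm1\}^N$ uniformly. Obtain $v$ and $w$ from $u$, independently, by flipping each coordinate with probability $\delta$. Given $j,k$, choose independent pairs $(x_h,y_h)$ of unbiased signs with $\E\,x_hy_h=(1-\kappa)^2\rho_{jk}$. Define $M'$ by
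\[
S=\sum_{j,k}M_{jk}\,\E\,\langle a_{(v;x)}\otimes b_{(w;y)}\rangle .
\]
Clearly $\sum|M'_{st}|\le1$.

{\it The classical limit.} Let $f_v(x)$ and $g_w(y)$ be the signs assigned to the settings $(v;x)$ and $(w;y)$ on the two sides. Put $F_u=\E_{v|u}T_{1-\kappa}f_v$ and $G_u=\E_{w|u}T_{1-\kappa}g_w$. The value of this assignment is
\begin{equation}\label{cl}
\E_u\sum_{j,k}M_{jk}\sum_{I\subset H}\rho_{jk}^{|I|}\,\hat F_u(I)\hat G_u(I).
\end{equation}

Let $J(v)^2=\Inf_1T_{1-\kappa}f_v$, where $1$ is the identity of $H$. The functions $f_{vh}$ and $f_v$ differ only by translating the coordinates by $h$. Hence $\Inf_hT_{1-\kappa}f_v=J(vh)^2$. The sum of these influences over $h$ is at most $\max_i i(1-\kappa)^{2i}\le1/\kappa$, and so $\E J^2\le1/(\kappa N)$.

The square root of an influence is a seminorm, which gives $(\Inf_hF_u)^{1/2}\le(T_{1-2\delta}J)(uh)$. Put $q=1+(1-2\delta)^{-2}>2$. Hypercontractivity, Markov's inequality and a union bound over $h$ yield
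\[
\Pr_u\big[\max_h\Inf_hF_u>\tau\big]\le N(\kappa\tau N)^{-q/2}.
\]
The same holds for $G_u$. For large $N$, both functions have all influences at most $\tau$ except on a set of $u$ of probability at most $\kappa$. Each exceptional $u$ contributes at most $1$ to the quantity averaged in (\ref{cl}).

For any other $u$, let $\Gamma$ be a matrix of independent standard Gaussian variables with rows indexed by $H$. The sum over $I$ in (\ref{cl}) equals $\E\,F_u(\Gamma e_j)G_u(\Gamma e'_k)$. By invariance, truncating both factors to $[-1,1]$ changes this by at most $2\kappa$. After truncation, the sum over $j,k$ is at most $C(M)$ for every $\Gamma$. Thus $C(M')\le C(M)+3\kappa$, which is the required bound.

{\it The observables.} Put $\Pi_v=vv^{\mathsf T}/N$ and $A(U,z)=\sum_{v\in U}z(v)\Pi_v$. For two cosets define
\[
\cos\theta_{UV}=\frac1N\sum_{v\in U,\,w\in V}p_{vw}^2,\qquad p_{vw}=\tr\Pi_v\Pi_w .
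\]
Then $\theta_{UV}$ is the angle between the real unit vectors $\Phi_U$ and $\Phi_V$, where $\Phi_U=N^{-1/2}\sum_{v\in U}\Pi_v\otimes\Pi_v$. Label each $U$ by the $R$ signs of the inner products of $\Phi_U$ with $R$ independent standard Gaussian vectors. Two cosets receive the same label with probability $(1-\theta_{UV}/\pi)^R$.

Let the two sides share the random labelling, and one maximally entangled pair of $N$-dimensional systems for each of the $2^R$ labels. On setting $(U,z)$, a side measures $A(U,z)$ on its half of the pair that belongs to the label of $U$. There are finitely many labellings, and their probabilities can be approximated arbitrarily well by rationals. The labelling can then be read from a further maximally entangled pair. The estimates below leave room for this approximation.

{\it The commutators.} Let $A=A(U,z)$ and $A'=A(V,z')$. The diagonal entries of $A'$ in the basis $U$ are $\sum_wp_{vw}z'(w)$, and $\sum_wp_{vw}=1$. The off-diagonal part of $A'$ therefore has squared norm $\|\cdot\|_2^2$ equal to
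\[
\frac1N\sum_{v\in U}\Big(1-\Big(\sum_wp_{vw}z'(w)\Big)^2\Big)
\le\frac2N\sum_{v\in U}\Big(1-\sum_wp_{vw}^2\Big)=2(1-\cos\theta_{UV}).
\]
Since $A$ is diagonal in this basis, $\|[A,A']\|_2^2\le8(1-\cos\theta_{UV})\le4\theta_{UV}^2$. Observables with different labels act on different factors and commute. Consequently, for all settings $s,t$,
\[
\|[a_s,a_t]\|_2^2\le\max_{\theta\ge0}4\theta^2e^{-R\theta/\pi}=\Big(\frac{4\pi}{eR}\Big)^2<\eta^2 .
\]
The same bound holds on the other side.

{\it The quantum value.} Put $r=v\cdot w/N$. All observables are real and symmetric, so each correlation is the normalized trace of a product. Averaged over $x,y$, it equals $(1-\kappa)^2\rho_{jk}r^2$ if $vH$ and $wH$ have the same label, and $(1-\kappa)^2\rho_{jk}/N$ otherwise.

The pairs $(vh,wh)$ alone give $\cos\theta_{vH,wH}\ge r^4$. Hence $S=(1-\kappa)^2\mu\,Q(M)$, where
\[
\mu\ge\E\Big[r^2\big(1-\pi^{-1}\arccos r^4\big)^R\Big].
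\]
The integrand is nonnegative, continuous in $r$, and equal to $1$ at $r=1$. Also $r\le1$ and $\E(1-r)\le4\delta$. We can therefore choose $\delta$, independently of $N$, so that $\mu\ge1-\kappa/2$. Since $Q(M)\le1$, this gives $S>Q(M)-\eta$. Finally, $N$ is chosen as the classical estimate requires.
\end{proof}

\section{Consequences and remaining problems}

The three cases of \cite{lkp} are corners of the single function (\ref{L}): $L(0,0)=2$ and $L(1,0)=L(1,1)=2\sqrt2$. Tsirelson's value is possible exactly when $\gamma+\lambda^2\ge1$. If the observables on one side commute, the exact limit is $2\sqrt{1+\gamma}$, so cross non-commutativity alone can produce the full violation. Conversely, a value $S$ measured with sequential projective measurements certifies $L(\min(\alpha,\beta),\gamma)\ge|S|$ in every dimension.

Theorem 4 shows that the boundary between cases ({\it ii}) and ({\it iii}) is a discontinuity when the number of settings is free. For maximally entangled states, the supremum of $S/C(M)$ is $1$ if the local commutators vanish. It equals $K_G$ as soon as they are allowed any positive size in $\|\cdot\|_2$.

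Applied to Bell's combination, the theorem gives an inequality of total weight at most $4$, with classical limit at most $2+\eta$ and quantum value at least $2\sqrt2-\eta$. Yet any two observables from each side of that experiment satisfy
\[
\langle B\rangle^2\le\langle B^2\rangle=4-\langle[a_1,a_2]\otimes[b_1,b_2]\rangle\le4+\eta^2 .
\]
No such group of four observables shows an appreciable violation.

Some questions are not settled here.
\begin{itemize}
\item Suppose that separate bounds $\alpha\le\beta$ are prescribed for the two sides. The example of Sec.~3.1 shows that $L(\alpha,\gamma)$ is still exact when $\gamma^2\ge(1-\alpha^2)(1-\beta^2)$. For smaller positive $\gamma$, and $\alpha>0$, Theorems 1 and 2 give only upper bounds.
\item Our upper bounds concern observables with square $1$. We have not derived their analogues for unsharp measurements.
\item Theorem 3 uses the operator norm and nearly commuting sides. Theorem 4 uses exactly commuting sides, the weaker norm $\|\cdot\|_2$, and a very large number of settings. We do not know whether a fixed violation survives with both exact separation and arbitrarily small operator norms. In particular, the bilinear operator-norm bound conjectured in \cite{wu} is not decided.
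\end{itemize}

\section{Concluding remarks}

Bell's inequality holds for stochastic local models, and the bound $2\sqrt3$ is never reached. The dependence of the limit on commutation relations, which was stressed in \cite{lkp}, can nevertheless be made exact. For two settings it is given by (\ref{L}). For $n$ settings, pairwise near-commutativity guarantees nearly classical correlations only below the scale $1/n$ in operator norm. For separated systems, no fixed positive bound on the size of the commutators on the state reduces the largest possible violation factor.

\end{document}
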